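\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}

\begin{document}

\title{Limit theorems for the largest components of subcritical and critical preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
\noindent\textbf{Abstract:} We prove that the largest component of a subcritical inhomogeneous random graph of preferential attachment type, divided by an explicit power of the graph size $n$, converges almost surely to a positive random variable. At the critical point the same holds with normalisation $\sqrt n/\log n$, and across the critical window the limit changes only by an explicit factor. The results extend to all ranked component sizes and to percolation on the two standard affine preferential attachment models. This confirms a conjecture of M\"orters and Schleicher for these models. We also show that the identity of the largest component eventually stops changing. The proof rests on an approximate martingale built from a weighted susceptibility.
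\end{abstract}

\section{Introduction and main results}

In a preferential attachment network an old vertex keeps acquiring neighbours as long as the network grows, and so do these neighbours. Components can therefore be large even if there are too few edges for a giant component. In the configuration model with power-law degrees the largest subcritical component has the order of the largest degree, see Janson~\cite{janson}. M\"orters and Schleicher~\cite{MS} showed that inhomogeneous random graphs of preferential attachment type behave differently. Their largest subcritical component has size $n^{\rho_-+o(1)}$ in probability, where $\rho_-$ is explicit and exceeds the exponent of the largest degree. They conjectured that this is a general feature of preferential attachment graphs. In this paper we sharpen their estimate to an almost sure limit theorem, extend it to the critical point and the critical window, and prove it also for models in which attachment depends on the actual degrees.
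\medskip

We treat three growing graphs on the vertex sets $[n]=\{1,\dots,n\}$. To each we associate four constants $\gamma\in[0,\frac12)$, $\theta\in\{0,\gamma\}$, $b>0$ and $\nu>0$.
\begin{itemize}
\item[(A)] \emph{The inhomogeneous random graph of preferential attachment type.} Vertices $i<j$ are joined independently with probability $i^{-\gamma}j^{\gamma-1}$. Here $\theta=0$ and $b=\nu=1$.
\item[(B)] \emph{Preferential attachment with fixed outdegree.} Let $m\ge2$ and $\delta>0$, and start with two vertices joined by $m$ edges. Vertex $n+1$ sends $m$ edges in turn, each ending in $v\in[n]$ with probability proportional to $\deg(v)+\delta$. Degrees may be updated after each edge or after all $m$ edges. Here $\gamma=\theta=\frac m{2m+\delta}$, $b=m(1-\gamma)$ and $\nu=1-\frac1m$. We include uniform attachment as the case $\delta=\infty$.
\item[(C)] \emph{The affine Dereich--M\"orters model.} Let $0<b\le1$. Given the graph on $[n]$, vertex $n+1$ is joined to each $v\in[n]$ independently with probability $(\gamma\operatorname{indeg}(v)+b)/n$, where $\operatorname{indeg}(v)$ counts the younger neighbours of $v$. Here $\theta=\gamma$ and $\nu=1$.
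\end{itemize}
We give the edges independent labels, uniform on $(0,1)$, and for $p\in(0,1]$ call an edge \emph{open} if its label is at most $p$. Let $\G_n=\G_n(p)$ be the graph of open edges on $[n]$, and $\G_\infty$ the union of these graphs. Model~(A) with $p=\beta$ is the graph of~\cite{MS}. We write $\C_n(v)$ for the component of $v$ in $\G_n$ and $S_n(v)$ for its size. The ranked component sizes are $S_n^{\max}=S_n^{(1)}\ge S_n^{(2)}\ge\cdots$, continued by zeros. Define
$$D(p)=\big(\tfrac12-\gamma-pb\big)^2-\nu p^2b(b+\theta),\qquad \rho_\pm=\tfrac12\pm\sqrt{D(p)},\qquad p_c=\frac{\frac12-\gamma}{b+\sqrt{\nu b(b+\theta)}}.$$
Then $p_c$ is the first positive zero of $D$. It is the known threshold for a giant component, see \cite{MS,BR,HHR,DM13}, although we do not use this. In model~(A) we have $p_c=\frac14-\frac\gamma2$, and $\rho_-$ is the exponent of~\cite{MS}. Our normalising sequence is
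$$a_n=a_n(p)=\frac{d\sqrt n}{\sinh(d\log n)},\qquad\text{where } d=\sqrt{D(p)}.$$
It is defined by continuity if $d=0$, and $d$ is imaginary when $p$ is slightly above $p_c$. Thus
$$a_n\sim(1-2\rho_-)\,n^{\rho_-}\quad\text{if }p<p_c,\qquad\qquad a_n=\frac{\sqrt n}{\log n}\quad\text{if }p=p_c.$$

Two papers have gone beyond~\cite{MS}. Jorritsma, Maillard and M\"orters~\cite{JMM} identified the critical window of model~(A) and proved that $S_n^{\max}/a_n$ is tight in $(0,\infty)$ in the window and in the barely subcritical phase. They note that their proof can be adapted to fixed $p<p_c$, and they expect the same behaviour in degree-dependent models. Banerjee, Bhamidi, van der Hofstad and Ray~\cite{BBHR} proved almost sure convergence of $n^{-\rho_-}S_n(v)$ and $n^{-\rho_-}S_n^{\max}$ to positive limits for uniform attachment with $m=2$ and $p<p_c$. They announce an extension to subcritical affine models, which we have not seen and which may overlap with the case $p<p_c$ of our first theorem. To our knowledge no limit theorem for $S_n^{\max}$ at $p_c$ was known in any of these models, and its order at $p_c$ was unknown in (B) and~(C).

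\begin{theorem}[Subcritical and critical components]\label{t1}
Consider any of the models {\rm(A), (B), (C)} and let $0<p\le p_c\wedge1$. Almost surely the following hold.
\begin{itemize}
\item[(a)] For every vertex $v$ the limit $\xi_v=\lim_{n\to\infty}S_n(v)/a_n$ exists and lies in $(0,\infty)$.
\item[(b)] The graph $\G_\infty$ has infinitely many components, and $\xi$ is constant on each. These values, one for each component, can be ranked as $\zeta_1\ge\zeta_2\ge\cdots$ with $\zeta_k\to0$, and
$$\lim_{n\to\infty}\ \sup_{k\ge1}\Big|\frac{S_n^{(k)}}{a_n}-\zeta_k\Big|=0.$$
\end{itemize}
In particular $n^{-\rho_-}S_n^{\max}$ for $p<p_c$, and $n^{-1/2}(\log n)S_n^{\max}$ for $p=p_c$, converge almost surely to a positive and finite limit.
\end{theorem}

Our second theorem lets $p$ depend on $n$. It covers the barely subcritical phase and the whole critical window, and shows that no new limit law appears there.

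\begin{theorem}[Critical window]\label{t2}
Let $p_n\to p\in(0,p_c\wedge1]$ with $\liminf D(p_n)(\log n)^2>-\pi^2$. Then, in probability,
$$\sup_{k\ge1}\Big|\frac{S_n^{(k)}(p_n)}{a_n(p_n)}-\zeta_k(p)\Big|\longrightarrow0.$$
In particular, if $(1-2\gamma)\sqrt{\nu b(b+\theta)}\,(p_n-p_c)(\log n)^2\to\alpha\in(-\infty,\pi^2)$, then, in probability,
$$\frac{\log n}{\sqrt n}\,S_n^{\max}(p_n)\longrightarrow\frac{\sqrt\alpha}{\sin\sqrt\alpha}\;\zeta_1(p_c).$$
\end{theorem}

The factor is read as $1$ at $\alpha=0$ and as $\sqrt{|\alpha|}/\sinh\sqrt{|\alpha|}$ for $\alpha<0$. It diverges as $\alpha\uparrow\pi^2$. By monotonicity in $p$ the left-hand side therefore tends to infinity in probability if $\alpha\ge\pi^2$, so the range of $\alpha$ cannot be enlarged.
\medskip

For subcritical uniform attachment it is shown in~\cite{BBHR} that the largest component eventually stays among the components of a tight number of early vertices. Our third theorem shows that there is a single eventual winner. The condition $p<1$ is automatic in (A) and~(B).

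\begin{theorem}[Persistence]\label{t3}
Let $0<p\le p_c$ and $p<1$. Then the law of each $\zeta_k$ has no atoms, and almost surely $\zeta_1>\zeta_2>\cdots$. Almost surely, for every $k$ there is a vertex $v_k$ such that $\C_n(v_k)$ is the unique $k$th largest component of $\G_n$ for all large $n$.
\end{theorem}

\begin{rem}
It is well known that the largest degree in these models is $n^{\gamma+o(1)}$, see \cite{MS,Hof,DM09}. For $p<p_c$ we have $\rho_->\gamma+pb$, and $\rho_-\to\frac12$ as the parameters approach criticality. Hence Theorem~\ref{t1} proves the conjecture in \cite[Remark~1.1]{MS} for models {\rm(B)} and {\rm(C)}. A lower bound exceeding the largest degree was obtained earlier in~\cite{Ray}. We do not treat nonlinear attachment rules, for which we leave the conjecture open, and we have no closed formula for the law of $\zeta_1$.
\end{rem}

Section~2 contains the proofs of Theorems~\ref{t1} and~\ref{t2}, and Section~3 the proof of Theorem~\ref{t3}. They use no outside results beyond standard martingale theory.

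\section{Proof of Theorems 1 and 2}

We give every vertex a weight proportional to its chance of receiving the next edge. On the time scale $t=\log n$ the weight of a large component grows at a rate $r$, which is an affine function of a weighted susceptibility and approximately solves
$$\dot r=(r-\rho_-)(r-\rho_+).$$
Equations of this kind go back to the physics literature~\cite{CHKNS,DMS}. The idea of following the susceptibility by stochastic approximation, and reading off from it the growth of a fixed component, is taken from~\cite{BBHR}. There the limit is identified through the local limit of the graph. We argue differently, since at $p_c$ the two fixed points merge and we need the rate of convergence. We first delete the $K$ oldest vertices, so that $r$ starts below $\rho_-$ and the noise is small. We then use that $(\rho_+-r)\exp(\int(\rho_--r)\,dt)$ is constant along solutions, and show that its random counterpart is nearly a martingale. This works whether $d$ is positive, zero or imaginary. Finally we put the deleted vertices back.

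\paragraph{Conventions.}
Fix $p_*\in(0,p_c\wedge1]$ and $\omega\in(0,\pi)$. We call a pair $(p,N)$ \emph{admissible} if $p$ lies in a small neighbourhood $\mathcal P$ of $p_*$ in $(0,1]$, $N\in\{2,3,\dots,\infty\}$ and $D(p)(\log N)^2\ge-\omega^2$. For $N=\infty$ this means $D(p)\ge0$. We shrink $\mathcal P$ finitely many times during the proof. Time $n$ runs over $2\le n\le N$, and all processes are stopped at~$N$. Constants $c,C>0$, and those implicit in $O$ and $\asymp$, are the same for all admissible pairs. For a process $U$ and positive numbers $u_n$ we say that
\begin{itemize}
\item $U_n=\OP(u_n)$ if $\sup_n|U_n|/u_n$ is tight,
\item $U_n=\oP(1)$ if $\sup_{n\ge K}|U_n|\to0$ in probability as $K\to\infty$,
\item $U$ \emph{settles} if $\sup_{n\ge K}|U_n-U_K|\to0$ in probability as $K\to\infty$,
\end{itemize}
in each case uniformly over admissible pairs. For the pair $(p_*,\infty)$, a process that settles converges almost surely.

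Take $d\in[0,\infty)\cup\mathrm i(0,\infty)$. Let $\rho=\operatorname{Re}\rho_-$, let $\rho_*$ be its value at $p_*$, and let $g=\frac12-\gamma-pb$. Note that $g\ge c$ and $\rho>\gamma+pb$. Put $\kappa=0$ if $\rho_*>\frac13$ and $\kappa=\frac13-\frac56\rho_*$ otherwise. For $0\le t\le\log N$ and $1\le x\le N$ define
$$s(t)=\frac{\sinh(dt)}d=\int_0^t\e^{d(2u-t)}\,du,\qquad F(x)=\frac{\sqrt x}{1+s(\log x)},\qquad\hat F(x)=x^\kappa F(x).$$

\paragraph{Weights.}
The \emph{weight} of $v\in[n]$ at time $n$ is $(n/v)^\gamma$ in model~(A), it is $\gamma(\deg(v)+\delta)$ in model~(B), read as $m$ if $\delta=\infty$, and it is $\gamma\operatorname{indeg}(v)+b$ in model~(C). Degrees count all edges, open or not. A vertex has weight $b$ on arrival and at least $b$ afterwards. Let $X_n(A)$ be the total weight of $A\subset[n]$, and let $Y_n(v)=X_n(\C_n(v))$.

For $K=0$ or $K\ge2$ let $\G_n^K$ be the subgraph of $\G_n$ induced on $\{K+1,\dots,n\}$. With $\psi(x)=x(x+\theta)$ and sums over the components $\C$ of $\G_n^K$, define
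\begin{gather*}
Q_q^K(n)=\sum_\C X_n(\C)^q,\qquad z_n^K=\frac1n\sum_\C\psi(X_n(\C)),\qquad\sigma_n^K=\frac1n\sum_\C X_n(\C)|\C|,\\
r_n^K=\gamma+pb+\nu p^2z_n^K,\qquad\Pi_n^K=\prod_{j=K\vee2}^{n-1}\Big(1+\frac1j\Big)^{r_j^K}.
\end{gather*}
We drop the superscript when $K=0$. By superadditivity, $z^K_n\le z_n$ and $Q_q^K(n)\le Q_q(n)$. Let $\F_n$ be generated by the edges within $[n]$ and their states, open or closed.
\medskip

The first proposition is the core of the proof. It describes the graph without its oldest vertices.

\begin{proposition}\label{p1}
There is $C_0$ with the following property. For every $\Lambda\ge1$ and $K_0(\Lambda)\le K\le N$ there is a stopping time $\tau\ge K$ with $\Pp(\tau<\infty\mid\F_K)\le C_0/\Lambda$ such that, for $K\le n<\tau$,
$$z_n^K\le C_0,\qquad C_0^{-1}\le\frac{\Pi_n^K}{F(n/K)}\le C_0,\qquad Q_3^K(n)\le\Lambda K\hat F(n/K)^3.$$
\end{proposition}

From this we obtain the growth rate in the whole graph.

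\begin{proposition}\label{p2}
We have $z_n=\OP(1)$, $Q_3(n)=\OP(\hat F(n)^3)$, and $Y_n(v)=\OP(a_n)$ for every fixed~$v$. Both $\Pi_n/a_n$ and $a_n/\Pi_n$ are $\OP(1)$ and settle, and $r_n=\rho+\oP(1)$.
\end{proposition}

The last two propositions concern individual components.

\begin{proposition}\label{p3}\
\begin{itemize}
\item[(a)] There is $\chi=\chi(p)\asymp1$ such that, for every fixed $v$, the process $Y_n(v)/a_n$ settles and $(S_n(v)-\chi Y_n(v))/a_n=\oP(1)$.
\item[(b)] Let $M_n^L$ be the largest weight of a component of $\G_n^L$. Then $\sup_{n\ge L}M_n^L/a_n\to0$ in probability as $L\to\infty$, uniformly over admissible pairs. Moreover $M_n^0=\OP(a_n)$.
\item[(c)] Let $T\ge K$ be a stopping time and let $u,v\le T$ be $\F_T$-measurable vertices. Consider the event that, for some $T\le n<N$, vertex $n+1$ sends at least two edges, open or not, into $\C_n(u)\cup\C_n(v)$. Its probability tends to zero as $K\to\infty$, uniformly in $T,u,v$ and over admissible pairs.
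\end{itemize}
\end{proposition}

\begin{proposition}\label{p4}
For the pair $(p_*,\infty)$ and every $v$, almost surely, $\liminf_nY_n(v)/a_n>0$.
\end{proposition}

We collect tools in Section~\ref{s:tools} and prove the four propositions in Sections~\ref{s:p1} to~\ref{s:p4}.
\medskip

We now derive Theorems~\ref{t1} and~\ref{t2}. Let $\mathbf S_n=(S_n^{(k)}/a_n)_{k\ge1}$. We first show that $\mathbf S$ settles in the supremum norm. Let $\varepsilon>0$. A component of $\G_n$ that avoids $[L]$ is a component of $\G_n^L$, and its size is at most its weight divided by $b$. By Proposition~\ref{p3}(b) we can therefore choose $L$ so that, with probability at least $1-\varepsilon$, all such components have size at most $\varepsilon a_n$ for all $n$. By parts (a) and (c), for large $K$ and with probability at least $1-\varepsilon$, no two components meeting $[L]$ merge after time $K$, and
$$\Big|\frac{S_n(v)}{a_n}-\frac{S_K(v)}{a_K}\Big|\le\varepsilon\qquad\text{for all }v\le L\text{ and }n\ge K.$$
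Ranking is a contraction in the supremum norm. So on the intersection of these events we have $\|\mathbf S_n-\mathbf S_K\|_\infty\le3\varepsilon$ for all $n\ge K$, as claimed.

Now take the pair $(p_*,\infty)$ with $p_*=p$. Theorem~\ref{t1}(a) follows from Propositions~\ref{p3}(a) and~\ref{p4}. Clearly $\xi$ is constant on components of $\G_\infty$, and $\mathbf S_n$ converges almost surely. On the event above, $\xi\le\varepsilon$ on all components of $\G_\infty$ avoiding $[L]$, and $\lim\mathbf S_n$ is within $\varepsilon$ of the ranked values of $\xi$ on the components meeting $[L]$. As $\varepsilon$ is arbitrary, this identifies the limit as $(\zeta_k)$ and shows $\zeta_k\to0$.

To see that $\G_\infty$ has infinitely many components, fix $L$. Since $a_K=o(K)$, with probability tending to one as $K\to\infty$ there is a vertex not connected to $[L]$ in $\G_K$. By Proposition~\ref{p3}(c), with probability tending to one the smallest such vertex is not connected to $[L]$ in $\G_\infty$ either. Hence almost surely, for every $L$, some component of $\G_\infty$ avoids $[L]$. This proves Theorem~\ref{t1}.

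For Theorem~\ref{t2} let $p_*=p$ and choose $\omega<\pi$ so that $(p_n,n)$ is admissible for all large $n$. We have
$$\|\mathbf S_n(p_n)-\zeta(p)\|_\infty\le\|\mathbf S_n(p_n)-\mathbf S_K(p_n)\|_\infty+\|\mathbf S_K(p_n)-\mathbf S_K(p)\|_\infty+\|\mathbf S_K(p)-\zeta(p)\|_\infty.$$
The first and third terms are small in probability for large $K$, uniformly in large $n$. For fixed $K$ the second term tends to zero in probability, because $a_K(p_n)\to a_K(p)$ and $\Pp(\G_K(p_n)=\G_K(p))\to1$. The final statement follows from $D'(p_c)=-(1-2\gamma)\sqrt{\nu b(b+\theta)}$. \qed

\subsection{Preliminary estimates}\label{s:tools}

We begin with the scale functions.

\begin{lemma}\label{scale}
If $\mathcal P$ is small enough, the following hold for $0\le t\le\log N$ and $1\le x\le N$.
\begin{itemize}
\item[(i)] $s(t)\ge ct$, $\ |\e^{-dt}|s(t)\le t$, $\ |\e^{dt}|\le C(1+s(t))$, $\ \int_0^t|\e^{d(2u-t)}|\,du\le Cs(t)$, and $\cosh(dt)+gs(t)\asymp1+s(t)$.
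\item[(ii)] $a_n\asymp F(n)$. Also $F(n/K)\asymp F(n)$ for $n\ge K$, with constants depending on $K$.
\item[(iii)] $\displaystyle cx^{1/3+c}\le\hat F(x)\le\frac{C\sqrt x}{1+\log x}\quad$ and $\quad\displaystyle\frac{1+\hat F(x)^3/x}{F(x)}\le\frac C{(1+\log x)^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $d$, part (i) is elementary. For imaginary $d$ we have $|d|t\le\omega<\pi$, so that $s(t)=\sin(|d|t)/|d|\asymp t$, and only the lower bound in the last claim needs comment. If $|d|t\le\pi/3$, then $\cosh(dt)\ge\frac12$. Otherwise $t$ is as large as we wish, since $|d|$ is small for small $\mathcal P$, and then $gs(t)-1\ge c(1+t)$.

Part (ii) follows from $s(\log n)\ge c$ and from the addition formula for $\sinh$ when $d$ is real, or from $s(t)\asymp t$ when $d$ is imaginary. By (i),
\begin{equation}\label{Fb}
\frac{x^\rho}{1+\log x}\le F(x)\le C\min\Big\{x^\rho,\frac{\sqrt x}{1+\log x}\Big\}.
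\end{equation}
This gives (iii) if $\rho_*>\frac13$. If $\rho_*\le\frac13$, use in addition that $\frac13<\rho_*+\kappa<\frac12$ and $2\rho_*+3\kappa-1=-\rho_*/2<0$.
\end{proof}

Next we look at a single step. Write $\E_n$ and $\Var_n$ for expectation and variance given $\F_n$, and $\Delta U_n=U_{n+1}-U_n$. For $A\subset[n]$ let $h(A)$ be the number of edges from $n+1$ to $A$, and let $I(A)$ indicate that at least one of them is open. Abbreviate $X(A)=X_n(A)$ and $X'(A)=X_{n+1}(A)$. In all three models
$$X'(A)=(1+\tfrac1n)^{\gamma-\theta}X(A)+\theta h(A).$$
Let $(h)_j$ denote the falling factorial. For disjoint sets $A_1,\dots,A_k$ we have
\begin{equation}\label{hits}
\begin{gathered}
\E_nh(A_1)=\big(1+O(\tfrac1n)\big)\frac{X(A_1)}n,\qquad\E_n\,h(A_1)h(A_2)=\big(1+O(\tfrac1n)\big)\,\nu\,\frac{X(A_1)X(A_2)}{n^2},\\
\E_n\prod_l(h(A_l))_{j_l}\le C\prod_l\Big(\frac{X(A_l)}n\Big)^{j_l},
\end{gathered}
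\end{equation}
where $C$ may depend on the $j_l$. In (A) and (C) this follows from the conditional independence of the new edges. In (B) the $m$ endpoints are independent, or are the exchangeable draws from a P\'olya urn of total mass $(2m+\delta)n+O(1)$. This gives the first line. The second line holds because the mass of a vertex at most doubles within one step.

Call $A\subset[n]$ \emph{$K$-closed} if it is the union of a subset of $[K]$ and of some components of $\G_n^K$. For such a set put $A^+=A$ if $I(A)=0$. If $I(A)=1$, let $A^+$ be the union of $A$, the vertex $n+1$, and all components $\C$ of $\G_n^K$ with $I(\C)=1$.

\begin{lemma}\label{step}
Let $n\ge K$ and suppose $z_n^K\le\Gamma$. We suppress $K$ and the time $n$ from the notation and put $R=n^{-3/2}+Q_3^{4/3}n^{-3}$. The following hold with constants depending on $\Gamma$ and $q$, but not on $K$.
\begin{itemize}
\item[(a)] We have
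$$\E_n\Delta r=\frac{(r-\rho_-)(r-\rho_+)}n+O(R),\qquad\E_n\Delta\sigma=\frac{(r-1)\sigma+b+pz}n+O(R),$$
and both increments have conditional variance at most $Cn^{-2}(1+Q_3/n)^2$.
\item[(b)] For integers $q\ge3$ we have $\E_n\Delta Q_q\le\frac{qr}nQ_q+C(1+Q_{q-1}/n)^q$.
\item[(c)] For nonempty $K$-closed $A$ we have $\E_nX_{n+1}(A^+)\le(1+\frac rn+Cn^{-2})X(A)$. If also $X(A)^2\le\Gamma n$, then
\begin{align*}
\E_n\big[X_{n+1}(A^+)-X(A)\big]&=\frac{X(A)}n\Big(r+O\big(X(A)^2/n+n^{-1/2}\big)\Big),\\
\E_n\big[|A^+|-|A|\big]&=\frac{X(A)}n\Big(p+\nu p^2\sigma+O\big(X(A)^2/n+n^{-1/2}\big)\Big),
\end{align*}
and both increments have conditional variance at most $C\frac{X(A)}n(1+Q_3/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every component has weight at most $\sqrt{\Gamma n}$. Let $A_1,\dots,A_k$ be disjoint nonempty sets with weights at most $\sqrt{\Gamma n}$. Expanding powers into falling factorials, we get from~\eqref{hits} that
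\begin{equation}\label{crude}
\E_n\prod_lh(A_l)^{j_l}\le C\prod_l\frac{X(A_l)}n\qquad\text{for }j_l\ge1.
\end{equation}
As weights are at least $b$, we also have $I(A)X'(A)\le Ch(A)X(A)$. For $k\in\{1,2\}$ and $j_l\ge0$ we claim the sharper estimate
\begin{equation}\label{sharp}
\E_n\prod_{l=1}^kI(A_l)X'(A_l)^{j_l}=(1+\eta)\,\nu^{k-1}\prod_{l=1}^k\frac{pX(A_l)(X(A_l)+\theta)^{j_l}}n,\qquad-\frac C{\sqrt n}\le\eta\le\frac Cn.
\end{equation}
Let $h^\circ$ count the open edges among those counted by $h$. For the upper bound use $I\le h^\circ$, average over the states of the edges, and apply~\eqref{hits} together with
$$hX'^j\le(1+\tfrac Cn)\,h\,(X+\theta)^j+CX^{j-1}\sum_{i=2}^{j+1}(h)_i.$$
This argument needs no bound on the weight of a set with $j_l=0$. For the lower bound use $IX'^j\ge I(X+\theta)^j$ and $0\le h^\circ-I\le(h)_2$, and apply~\eqref{hits} again.
\smallskip

(a) The new vertex forms a component of weight $b+\sum_\C I(\C)X'(\C)$. Hence, with double sums running over ordered pairs,
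$$\Delta(nz)=\sum_\C\big(\psi(X'(\C))-\psi(X(\C))\big)+\psi(b)+2b\sum_\C I(\C)X'(\C)+\sum_{\C\ne\D}I(\C)I(\D)X'(\C)X'(\D).$$
If $\theta=0$, then $\psi(X')=(1+\frac1n)^{2\gamma}\psi(X)$. If $\theta=\gamma$, then $\psi(X')-\psi(X)=2\gamma h(X+\theta)+\theta^2(h)_2$. In both cases the first sum has mean $2\gamma z+O(1/n)$. We apply~\eqref{sharp} to the other sums. Adding the diagonal to the last one costs $O(Q_4/n^2)$, and $Q_4\le Q_3^{4/3}$. As $(n+1)\Delta z=\Delta(nz)-z$, we obtain
$$(n+1)\,\E_n\Delta z=\psi(b)-2gz+\nu p^2z^2+O(nR).$$
Since $\nu p^2z=r-\frac12+g$, the main term multiplied by $\nu p^2$ equals $(r-\frac12)^2-D(p)$. This proves the first formula. Similarly,
\begin{align*}
\Delta(n\sigma)={}&\sum_\C\big(X'(\C)-X(\C)\big)|\C|+b+\sum_\C I(\C)\big(X'(\C)+b|\C|\big)\\
&+\sum_{\C\ne\D}I(\C)I(\D)X'(\C)|\D|.
\end{align*}
As $|\C|\le X(\C)/b$, this has mean $\gamma\sigma+b+pz+pb\sigma+\nu p^2z\sigma+O(nR)$, which gives the second formula. Up to $\F_n$-measurable terms, both $\Delta(nz)$ and $\Delta(n\sigma)$ are bounded by a constant multiple of
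$$\sum_\C h(\C)^2X(\C)+\sum_{\C\ne\D}h(\C)h(\D)X(\C)X(\D).$$
When either sum is squared, each weight appears at most to the second power, and at most two weights appear squared. So by~\eqref{crude} the second moment is at most $C(1+Q_3/n)^2$.
\smallskip

(b) We have
$$\Delta Q_q=\sum_\C\big(X'(\C)^q-X(\C)^q\big)+\Big(b+\sum_\C I(\C)X'(\C)\Big)^q-\sum_\C I(\C)X'(\C)^q.$$
By~\eqref{hits} and~\eqref{crude} the first sum has mean at most $\frac{q\gamma}nQ_q+CQ_{q-1}/n$. Here we use $Q_q/n^2\le CQ_{q-1}/n$. Expand the remainder into monomials. Those containing a weight to the power $q-1$ add up to
$$qb\sum_\C I(\C)X'(\C)^{q-1}+q\sum_{\C\ne\D}I(\C)I(\D)X'(\C)^{q-1}X'(\D).$$
By~\eqref{sharp} this has mean at most $\frac qn(pb+\nu p^2z)Q_q+CQ_{q-1}/n$. In all other monomials every weight has exponent at most $q-2$. By~\eqref{crude} their total mean is at most $C(1+Q_{q-1}/n)^q$.
\smallskip

(c) We have
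\begin{align*}
X_{n+1}(A^+)&=X'(A)+bI(A)+\sum_{\C\not\subset A}I(A)I(\C)X'(\C),\\
|A^+|&=|A|+I(A)+\sum_{\C\not\subset A}I(A)I(\C)|\C|.
\end{align*}
The means follow from~\eqref{hits} and~\eqref{sharp}, because the components inside $A$ contribute between $0$ and $CX(A)^2/n$ to $z$ and to $\sigma$. Up to $\F_n$-measurable terms, both increments are bounded by $Ch(A)(1+\sum_{\C\not\subset A}h(\C)X(\C))$. The variance bound now follows from~\eqref{crude}.
\end{proof}

We now introduce the approximate martingale. Let $t_n=\log(n/(K\vee1))$ and, again suppressing $K$, define
\begin{equation}\label{Hdef}
\varphi_n=\frac{\e^{t_n/2}}{\Pi_n},\qquad H_n=(\rho_+-r_n)\,\e^{-dt_n}\varphi_n.
\end{equation}
The process $H$ is complex valued when $d$ is imaginary.

\begin{lemma}\label{Hlem}
If $z_n^K\le\Gamma$, then, with constants depending on $\Gamma$ but not on $K$,
\begin{gather}
|\E_n\Delta H_n|\le C|\e^{-dt_n}\varphi_n|\,R,\qquad\Var_n\Delta H_n\le C|\e^{-dt_n}\varphi_n|^2\,n^{-2}(1+Q_3/n)^2,\label{Hstep}\\
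\Delta\big(\e^{dt_n}\varphi_n\big)=\big(1+O(\tfrac1n)\big)\,H_n\int_{t_n}^{t_{n+1}}\e^{2du}\,du.\label{phistep}
\end{gather}
\end{lemma}

\begin{proof}
We have $H_{n+1}=\e^{-dt_n}\varphi_n\,(\rho_+-r_{n+1})\,(1+\frac1n)^{\rho_--r_n}$. By Lemma~\ref{step}(a),
$$\E_n[\rho_+-r_{n+1}]=(\rho_+-r_n)\Big(1+\frac{r_n-\rho_-}n\Big)+O(R).$$
The terms of order $1/n$ cancel in the product, which gives~\eqref{Hstep}. The left-hand side of~\eqref{phistep} equals $\e^{dt_n}\varphi_n((1+\frac1n)^{\rho_+-r_n}-1)$. This is $(1+O(\frac1n))H_n\e^{2dt_n}/n$, because $(1+\frac1n)^w-1=(1+O(\frac1n))\frac wn$ for bounded complex $w$.
\end{proof}

Finally we record the martingale bounds that we need.

\begin{lemma}\label{mart}
Let $U$ be adapted and let $\tau\ge K$ be a stopping time.
\begin{itemize}
\item[(i)] Suppose $U\ge0$ and $\E_nU_{n+1}\le(1+Cn^{-2})U_n+u_n$ for $K\le n<\tau$, with deterministic $u_n\ge0$. Then $\Pp(\sup_{K\le n\le\tau}U_n>x\mid\F_K)\le C'(U_K+\sum_{n\ge K}u_n)/x$.
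\item[(ii)] Suppose $\sum_{K\le n<\tau}|\E_n\Delta U_n|\le x/2$ and $\sum_{K\le n<\tau}\Var_n\Delta U_n\le w$, with $w$ being $\F_K$-measurable. Then $\Pp(\sup_{K\le n\le\tau}|U_n-U_K|>x\mid\F_K)\le4w/x^2$.
\item[(iii)] If $\E_n\Delta U_n$ and $\Var_n\Delta U_n$ are both $\OP(1/(n\log^2n))$, then $U$ settles.
\item[(iv)] Suppose $U_n=\OP(1)$, $\Var_n\Delta U_n=\OP(1/(n\log^2n))$ and $\E_n\Delta U_n=(-\lambda U_n+\oP(1))/n$, with a deterministic $\lambda\in[c,1]$. Then $U_n=\oP(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), divide $U_n$ by $\prod_{K\le j<n}(1+Cj^{-2})$ and add $\sum_{j\ge n}u_j$. Stopped at $\tau$, this is a nonnegative supermartingale, and the maximal inequality applies. Part (ii) is Kolmogorov's inequality for the martingale part of $U$. For (iii), stop when the drift or the variance first exceeds $\Lambda/(n\log^2n)$, apply (ii), and let $K\to\infty$ and then $\Lambda\to\infty$.

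In (iv) the martingale part $M$ of $U$ settles by (iii). The process $V_n=U_n-(M_n-M_K)$ satisfies $V_{n+1}=(1-\frac\lambda n)V_n+\varepsilon_n/n$, where $\sup_{n\ge K}|\varepsilon_n|$ is small in probability for large $K$. Hence $|V_n|\le(K/n)^\lambda|U_K|+\lambda^{-1}\sup_{j\ge K}|\varepsilon_j|$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p1}}\label{s:p1}

All quantities in this subsection refer to $\G^K$. This graph is empty at time $K$, so $Q_3(K)=0$, $\varphi_K=1$ and $H_K=g+d$. For a small constant $\eta\in(0,1)$, chosen below, let $\tau$ be the first time $n\ge K$ at which
$$|H_n-H_K|>\eta\qquad\text{or}\qquad Q_3(n)>\Lambda K\hat F(n/K)^3,$$
with $\tau=\infty$ if there is no such $n\le N$.

By Lemma~\ref{scale}(i) there is $c_1>0$ with $\cosh(dt)+gs(t)\ge2c_1(1+s(t))$. We show by induction that, for $K\le n\le\tau$,
\begin{equation}\label{ind}
\big|\varphi_n-\cosh(dt_n)-gs(t_n)\big|\le c_1(1+s(t_n)).
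\end{equation}
This holds at $n=K$. Suppose that it holds at all times $K\le j<n$, where $n\le\tau$. For these $j$,
$$|\rho_+-r_j|=\frac{|H_j|\,|\e^{dt_j}|}{\varphi_j}\le C,$$
and so $z_j\le C_1$, where $C_1$ does not depend on $\eta$, $\Lambda$ or $K$. We may therefore sum~\eqref{phistep} with $\Gamma=C_1$. By Lemma~\ref{scale}(i) this gives
$$\big|\varphi_n-\e^{-dt_n}-(g+d)s(t_n)\big|\le C\Big(\eta+\frac1K\Big)\int_0^{t_n}|\e^{d(2u-t_n)}|\,du\le C\Big(\eta+\frac1K\Big)s(t_n).$$
Since $\e^{-dt}+d\,s(t)=\cosh(dt)$, this implies~\eqref{ind} if $\eta$ is small and $K$ is large. We fix such an $\eta$.

It follows that $\varphi_n\asymp1+s(t_n)$, that is $\Pi_n\asymp F(n/K)$, for $n\le\tau$, and that $z_n\le C_1$ for $n<\tau$. It remains to bound the probability that $\tau$ is finite.
\medskip

Let $U_n=Q_3(n)/(\Pi_n(n/K)^\kappa)^3$. As $Q_2\le nz$, Lemma~\ref{step}(b) gives
$$\E_nU_{n+1}\le(1+Cn^{-2})U_n+C\hat F(n/K)^{-3}\qquad\text{for }K\le n<\tau.$$
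By Lemma~\ref{scale}(iii) the last terms add up to at most $CK$. If the bound on $Q_3$ fails at time $\tau$, then $U_\tau\ge c\Lambda K$. By Lemma~\ref{mart}(i) this has conditional probability at most $C/\Lambda$.

For $n<\tau$, Lemma~\ref{scale} gives $|\e^{-dt_n}\varphi_n|\le C(1+t_n)$ and $Q_3(n)\le C\Lambda K^{-1/2}n^{3/2}(1+t_n)^{-3}$. Hence, by~\eqref{Hstep},
\begin{align*}
\sum_{K\le n<\tau}|\E_n\Delta H_n|&\le C\sum_{n\ge K}\Big(\frac{1+t_n}{n^{3/2}}+\frac{\Lambda^{4/3}}{K^{2/3}\,n(1+t_n)^3}\Big)\le\frac{C\Lambda^2}{\sqrt K},\\
\sum_{K\le n<\tau}\Var_n\Delta H_n&\le C\sum_{n\ge K}\Big(\frac{(1+t_n)^2}{n^2}+\frac{\Lambda^2}{K\,n(1+t_n)^4}\Big)\le\frac{C\Lambda^2}K.
\end{align*}
By Lemma~\ref{mart}(ii), for $K\ge K_0(\Lambda)$ the bound on $H$ fails at time $\tau$ with conditional probability at most $1/\Lambda$. This completes the proof. \qed

\subsection{Proof of Proposition~\ref{p2}}\label{s:p2}

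Given $\varepsilon>0$ and $v$, choose $\Lambda>C_0/\varepsilon$ and $K\ge K_0(\Lambda)\vee v$, and let $\tau$ be as in Proposition~\ref{p1}. In this paragraph and the next, constants may depend on $\varepsilon$, $\Lambda$ and $K$. Up to time $K$ all quantities in question, and $a_n/\Pi_n$, are bounded by constants.

For $n\ge K$ let $A_n$ be the union of the components of $\G_n$ that meet $[K]$. This set is $K$-closed and $A_{n+1}=A_n^+$. By the first statement of Lemma~\ref{step}(c), we may apply Lemma~\ref{mart}(i) to $X_n(A_n)/\Pi_n^K$ with $u_n=0$. Using also Lemma~\ref{scale}(ii), we see that with probability at least $1-2\varepsilon$ we have $\tau=\infty$ and $X_n(A_n)\le Ca_n$ for all $n$. The components of $\G_n$ outside $A_n$ are components of $\G_n^K$. So, on this event,
$$0\le z_n-z_n^K\le\frac{\psi(X_n(A_n))}n\le\frac C{\log^2n},\qquad Q_3(n)\le Q_3^K(n)+X_n(A_n)^3\le C\hat F(n)^3.$$
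As $\sum1/(n\log^2n)<\infty$, it follows that $\Pi_n\asymp\Pi_n^K\asymp a_n$. Since $Y_n(v)\le X_n(A_n)$, this proves all the $\OP$-statements.
\medskip

Now consider~\eqref{Hdef} for the whole graph, so that $t_n=\log n$ and $\varphi_n/s(t_n)=a_n/\Pi_n$. We have shown that $|\e^{-dt_n}\varphi_n|=\OP(\log n)$ and $Q_3(n)=\OP(n^{3/2}/\log^3n)$. By~\eqref{Hstep} and Lemma~\ref{mart}(iii) the process $H$ settles, and hence $H_n=\OP(1)$. Summing~\eqref{phistep} from a fixed time $L$ and using Lemma~\ref{scale}(i), we get, for $n\ge L$,
$$\Big|\frac{\varphi_n}{s(t_n)}-H_n\Big|\le C\sup_{L\le j\le n}|H_j-H_n|+\OP(1)\Big(\frac1L+\frac{C(L)}{s(t_n)}\Big).$$
The last term accounts for $\varphi_L$ and for the part of the integral defining $s(t_n)$ that lies over $[0,t_L]$. As $s(t_n)\ge c\log n$, we obtain $a_n/\Pi_n=H_n+\oP(1)$. So $a_n/\Pi_n$ settles, and so does its inverse, which is $\OP(1)$. Finally,
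$$\rho_+-r_n=\frac{H_n\e^{dt_n}}{\varphi_n}=(1+\oP(1))\frac{\e^{dt_n}}{s(t_n)}=(1+\oP(1))\Big(2d+\frac{\e^{-dt_n}}{s(t_n)}\Big)=2d+\oP(1).$$
Taking real parts gives $r_n=\rho+\oP(1)$. \qed

\subsection{Proof of Proposition~\ref{p3}}\label{s:p3}

(a) We apply Lemma~\ref{step}(c) with $K=0$ to $A=\C_n(v)$. Note that $A^+=\C_{n+1}(v)$ and $X(A)^2\le nz_n$. Let $W_n=Y_n(v)/\Pi_n$. By Proposition~\ref{p2} and Lemma~\ref{scale}(iii),
$$\E_n\Delta W_n=\OP\Big(\frac{a_n^2}{n^2}+n^{-3/2}\Big),\qquad\Var_n\Delta W_n=\OP\Big(\frac{1+\hat F(n)^3/n}{nF(n)}\Big),$$
and both are $\OP(1/(n\log^2n))$. Hence $W$ settles, and so does $Y_n(v)/a_n=W_n\Pi_n/a_n$.

To pass from weights to sizes define the positive constants
$$z_\infty=\frac{\rho-\gamma-pb}{\nu p^2},\qquad\sigma_\infty=\frac{b+pz_\infty}{1-\rho},\qquad\chi=\frac{p+\nu p^2\sigma_\infty}\rho.$$
By Proposition~\ref{p2} we have $z_n=z_\infty+\oP(1)$ and $\sigma_n\le z_n/b=\OP(1)$. So Lemma~\ref{step}(a) gives
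$$\E_n\Delta\sigma_n=\frac{-(1-\rho)(\sigma_n-\sigma_\infty)+\oP(1)}n,\qquad\Var_n\Delta\sigma_n=\OP\Big(\frac1{n\log^6n}\Big).$$
Lemma~\ref{mart}(iv) yields $\sigma_n=\sigma_\infty+\oP(1)$. Now let $U_n=(S_n(v)-\chi Y_n(v))/\Pi_n$, which is $\OP(1)$. By Lemma~\ref{step}(c),
$$\E_nU_{n+1}=\Big(1+\frac1n\Big)^{-r_n}\Big(U_n+\frac{W_n}n\big(p+\nu p^2\sigma_n-\chi r_n+\oP(1)\big)\Big)=U_n+\frac{-\rho U_n+\oP(1)}n.$$
The variance obeys the same bound as that of $\Delta W_n$. So $U_n=\oP(1)$ by Lemma~\ref{mart}(iv), which proves~(a).
\medskip

(b) Let $q$ be the smallest integer with $q\rho_*>1$, so that $q\ge3$. We claim that, for $2\le k<q$ and any given $\eta>0$, we have $Q_k(n)=\OP(n^{1+\eta})$ provided $\mathcal P$ is small enough. For $k=2$ this follows from $z_n=\OP(1)$. Let $3\le k<q$ and assume the claim for $k-1$, with $\eta/(2k)$ in place of $\eta$. As $\rho_*\le1/k\le\frac13$, we have $a_n\asymp n^\rho$ and $1+\eta-k\rho\ge0$ for small $\mathcal P$. By Lemma~\ref{step}(b) the process $U_n=Q_k(n)/(\Pi_n^k\,n^{1+\eta-k\rho})$ satisfies
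$$\E_nU_{n+1}\le\big(1+\OP(n^{-2})\big)U_n+\OP\big(n^{-1-\eta/2}\big).$$
Here $\Pi_n^k$ denotes the $k$th power of $\Pi_n$. We stop when the two $\OP$-terms first exceed a large multiple of their stated orders, and apply Lemma~\ref{mart}(i). This gives $U_n=\OP(1)$ and proves the claim.

Now take $\eta$ with $q\eta<(q\rho_*-1)/2$ and consider $U_n=Q_q^L(n)/(\Pi_n)^q$ for $n\ge L$. Recall that $r_n^L\le r_n$ and $Q_{q-1}^L\le Q_{q-1}$. By Lemma~\ref{step}(b), the claim and~\eqref{Fb}, for small $\mathcal P$,
$$\E_nU_{n+1}\le\big(1+\OP(n^{-2})\big)U_n+\OP(n^{-1-c}).$$
The $\OP$-terms depend only on the whole graph and not on $L$. Since $U_L=0$, stopping as before shows that for every $\varepsilon>0$ there is $C(\varepsilon)$ with
$$\Pp\Big(\sup_{n\ge L}U_n>x\Big)\le\varepsilon+C(\varepsilon)L^{-c}/x.$$
As $(M_n^L)^q\le Q_q^L(n)$ and $\Pi_n=\OP(a_n)$, the first assertion follows. The second follows from the first, Proposition~\ref{p2} and the bound $M_n^0\le M_n^L\vee\max_{v\le L}Y_n(v)$.
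\medskip

(c) By~\eqref{hits}, the conditional probability that the event occurs in step $n\ge T$ is at most $C(M_n^0/n)^2$. The probability in question is therefore at most
$$\Pp\Big(\sup_nM_n^0/a_n>\Lambda\Big)+C\Lambda^2\sum_{n\ge K}\frac1{n\log^2n}.$$
Let $K\to\infty$ and then $\Lambda\to\infty$. \qed

\subsection{Proof of Proposition~\ref{p4}}\label{s:p4}

In each model, the conditional probability that $n+1$ sends an open edge to $v$ is at least $c/n$. By the conditional Borel--Cantelli lemma $v$ almost surely receives infinitely many open edges. So $x=Y_K(v)$ tends to infinity almost surely as $K\to\infty$. By Proposition~\ref{p2} we also have $x^2/K\to0$ in probability.

Fix $\Lambda\ge1$, let $K$ be large and let $\tau$ be as in Proposition~\ref{p1}. Put $A_K=\C_K(v)$ and $A_{n+1}=A_n^+$, where the operation refers to $\G^K$. Then $A_n$ is $K$-closed and contained in $\C_n(v)$. Define
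$$W_n=\frac{X_n(A_n)}{x\,\Pi_n^K},\qquad\tau'=\tau\wedge\inf\big\{n\ge K\colon|W_n-1|>\tfrac12\big\},$$
and let $t_n=\log(n/K)$. We work on the event $\{x^2\le K\}\in\F_K$. For $n<\tau'$ we have $X_n(A_n)^2/n\le Cx^2K^{-1}(1+t_n)^{-2}\le C$. Hence Lemmas~\ref{step}(c) and~\ref{scale}(iii) give, with $C$ independent of $\Lambda$ and $K$,
\begin{align*}
\sum_{K\le n<\tau'}|\E_n\Delta W_n|&\le C\sum_{n\ge K}\Big(\frac{x^2}{Kn(1+t_n)^2}+n^{-3/2}\Big)\le C\Big(\frac{x^2}K+\frac1{\sqrt K}\Big),\\
\sum_{K\le n<\tau'}\Var_n\Delta W_n&\le\frac{C\Lambda}x\sum_{n\ge K}\frac{1+\hat F(n/K)^3K/n}{nF(n/K)}\le\frac{C\Lambda}x.
\end{align*}
With probability tending to one, the first bound is at most $\frac14$. In that case Lemma~\ref{mart}(ii) yields
$$\Pp(\tau'<\infty\mid\F_K)\le\frac{C_0}\Lambda+\frac{C\Lambda}x.$$
If $\tau'=\infty$, then $Y_n(v)\ge\frac x2\Pi_n^K$ for all $n\ge K$, and so $\liminf Y_n(v)/a_n>0$ by Lemma~\ref{scale}(ii). Letting $K\to\infty$, we see that this limit inferior vanishes with probability at most $C_0/\Lambda$. As $\Lambda$ is arbitrary, the proof is complete. \qed

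\section{Proof of Theorem 3}

We use a finite-energy argument. Changing one very late edge hardly affects a given event, but opening a suitable late edge destroys a tie. Write $u\leftrightarrow v$ if $u$ and $v$ are connected in $\G_\infty$. Fix vertices $v\ne w$ and a number $y$, and let $E$ be either of the events
$$\{v\not\leftrightarrow w,\ \xi_v=\xi_w\}\qquad\text{and}\qquad\{\xi_v=y\}.$$
We show that $\Pp(E)=0$.

For $K\ge v\vee2$ let $J$ be the first vertex after $K$ that sends an edge, open or not, to $v$, and let $e$ be the first such edge. As seen in Section~\ref{s:p4}, $J$ is almost surely finite. Let $\Theta$ be the map that reverses the state of $e$. The edge $e$ is determined by the graph before percolation, and the states are independent of that graph. Since $0<p<1$, we thus have $\Pp(\Theta^{-1}B)\le C\,\Pp(B)$ for every event $B$. Moreover $\Theta$ leaves events in $\F_K$ unchanged, and the state of $e$ is independent of $\F_K$. Choose $E_K\in\F_K$ with $\Pp(E\triangle E_K)\to0$. Then, as $K\to\infty$,
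\begin{equation}\label{flip}
\Pp(E\triangle\Theta^{-1}E)\to0\qquad\text{and}\qquad\Pp(E,\ e\text{ closed})\to(1-p)\Pp(E).
\end{equation}

By Proposition~\ref{p3}(c) with $T=K$ and $u=v$, with probability tending to one $e$ is the only edge from $J$ into $\C_{J-1}(v)$. If it is closed, then $J\notin\C_J(v)$. By the same result with $T=u=J$, the probability that the components of $J$ and $v$ merge after time $J$ tends to zero. Hence
\begin{equation}\label{sep}
\Pp(e\text{ closed},\ J\leftrightarrow v)\to0.
\end{equation}

Suppose that $E$ occurs, $e$ is closed and $J\not\leftrightarrow v$. Opening $e$ increases $\xi_v$ by $\xi_J$, which is positive by Theorem~\ref{t1}(a). It either connects $v$ to $w$ or, if $v\not\leftrightarrow w$, leaves $\xi_w$ unchanged. So for both choices of $E$ the new configuration lies outside $E$. By~\eqref{flip} and~\eqref{sep},
$$(1-p)\Pp(E)\le\lim_{K\to\infty}\Big(\Pp(E\triangle\Theta^{-1}E)+\Pp(e\text{ closed},\ J\leftrightarrow v)\Big)=0.$$

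Taking countable unions over $v$ and $w$, we conclude that $\Pp(\zeta_k=y)=0$ and that almost surely $\zeta_1>\zeta_2>\cdots$. Let $v_k$ be the oldest vertex in the component of $\G_\infty$ with value $\zeta_k$. By Theorem~\ref{t1} we have $S_n(v_k)/a_n\to\zeta_k$ and $S_n^{(j)}/a_n\to\zeta_j$ for every $j$. Therefore $S_n^{(k-1)}>S_n(v_k)>S_n^{(k+1)}$ for all large $n$, where $S_n^{(0)}=\infty$. This shows that $\C_n(v_k)$ is the unique $k$th largest component. \qed

\end{document}
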